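\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm,algpseudocode,float,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\supp}{\mathrm{supp}}

\title{Sparse Polynomials versus Their Factors in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bhargava, Saraf and Volkovich (FOCS, 2018) states that if an $n$-variate polynomial has $s$ monomials and individual degree $d$, then each of its factors has at most $s^{O(d^2\log n)}$ monomials. The sparsity conjecture predicts a polynomial bound for constant $d$. Their argument uses only Newton polytopes, for which the factor $\log n$ is known to be necessary.

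We show that in characteristic zero, $\log n$ can be replaced by $O(\log(\kappa d\log s))$, where $\kappa$ measures the cancellation in the powers of either factor. If one of the two factors has nonnegative coefficients, then $\kappa=1$. For constant $d$, both factors then have $s^{O(\log\log s)}$ monomials, whatever the number of variables and the size of the coefficients. The same bound holds for exact roots of polynomials with nonnegative coefficients. We do not prove the full conjecture: the factor $\log\log s$ remains, and for arbitrary factorizations the improvement depends on $\kappa$.

One step of the proof resembles the adaptive restriction method of Chattopadhyay, Dahiya and Lovett. We divide the variables into active and passive ones, and show that any entropy carried by the passive variables forces iterated sumsets of the support to grow quickly. Differentiating the factorization rules out such growth.
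\end{abstract}

\section{Introduction}

The simplest way to represent a polynomial is to list its monomials. The length of this list is the \emph{sparsity} of the polynomial $f$, denoted $\spar(f)$. Sparsity behaves well under sums and products, but factoring can increase it, since the terms of a product may cancel. Von zur Gathen and Kaltofen \cite{GK85} asked how large the increase can be. The question also governs the running time of any algorithm that lists the monomials of the factors.

Some restriction on the degree is needed for a polynomial bound. The polynomial $\prod_{i=1}^n(x_i^d-1)$ has $s=2^n$ monomials, while its factor $\prod_{i=1}^n(1+x_i+\dots+x_i^{d-1})$ has $s^{\log d}$. The \emph{sparsity conjecture} asserts that if every variable has degree at most $d$ in $f$, then every factor of $f$ has sparsity at most $\spar(f)^{C(d)}$. It is known for $d=1$ \cite{SV10} and $d=2$ \cite{Vol17}. For larger $d$, the best general bound is the following one; see \cite{CS26,BKRS26} for recent accounts.

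\begin{theorem}[Bhargava, Saraf and Volkovich \cite{BSV20}]\label{thm:bsv}
If a nonzero $n$-variate polynomial has sparsity $s$ and individual degree at most $d$, then its factors have sparsity at most $s^{O(d^2\log n)}$.
\end{theorem}

For $s=\mathrm{poly}(n)$ and constant $d$, this is $n^{O(\log n)}$. The proof counts lattice points in the Newton polytope of the factor, and that count can really be $n^{\Omega(\log n)}$. An improvement must therefore use more than convexity.

Our bound involves the powers of a factor. Write $\supp(h)\subseteq\mathbb{Z}^n$ for the set of exponent vectors of $h$. For a set $B\subseteq\mathbb{Z}^n$, write $kB$ for the set of sums of $k$ elements of $B$, with $0B=\{0\}$.

\begin{definition}[Cancellation Index]\label{def:kappa}
Let $h$ be a nonzero polynomial and let $B=\supp(h)$. The \emph{cancellation index} $\kappa(h)$ is the least positive integer $\kappa$ such that, for every $k\ge1$,
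\[
(\kappa k)B=\supp(h^k)+\big((\kappa-1)k\big)B .
\]
\end{definition}

Thus $\kappa(h)=1$ exactly when no monomial is lost to cancellation in any power of $h$. Throughout, $\F$ is a field of characteristic zero and $d\ge1$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $f=gh\in\F[x_1,\dots,x_n]$ be nonzero, of sparsity $s$ and individual degree at most $d$. Let $\kappa=\min\{\kappa(g),\kappa(h)\}$. Then
\[
\max\{\spar(g),\spar(h)\}\le s^{O\left(d^2\log(\kappa d\log 4s)\right)} .
\]
\end{theorem}

\begin{corollary}\label{cor:positive}
Suppose in addition that the coefficients of $h$ are nonnegative real numbers, or that its nonzero coefficients are algebraically independent over $\mathbb{Q}$. Then
\[
\max\{\spar(g),\spar(h)\}\le s^{O\left(d^2\log(d\log 4s)\right)} .
\]
\end{corollary}

The corollary assumes nothing about the signs in $g$ or $f$, or about the size of any coefficient. For $s=\mathrm{poly}(n)$ and constant $d$, it improves $n^{O(\log n)}$ to $n^{O(\log\log n)}$.

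\begin{remark}
The example above has a factor with nonnegative coefficients, so the exponent in Corollary~\ref{cor:positive} must grow with $d$. In the other direction, every $h$ satisfies $\kappa(h)=O(n\log(2nd))$ by Claim~\ref{claim:kappa}. Hence Theorem~\ref{thm:main} recovers Theorem~\ref{thm:bsv} in characteristic zero whenever $n\ge d\log 4s$.
\end{remark}

A much-studied special case of the conjecture concerns exact roots \cite{BV25,HCQG26}. Here it is enough to make an assumption about the given polynomial $f$.

\begin{theorem}\label{thm:roots}
Let $f=g^r\in\F[x_1,\dots,x_n]$ be nonzero, of sparsity $s$ and individual degree at most $d$, where $r\ge1$. Then
\[
\spar(g)\le s^{O\left(d^2\log(\kappa(f)\,d\log 4s)\right)} .
\]
In particular, $\spar(g)\le s^{O(d^2\log(d\log 4s))}$ if $f$ has nonnegative real coefficients.
\end{theorem}

The root itself may have negative coefficients, as the square of $1+2x-x^2+2x^3+x^4$ shows.

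\paragraph{Arbitrary factorizations:}
These results fall short of the conjecture in two ways. The exponent contains $\log\log s$, and we cannot show that the cancellation index is always small. The second gap amounts to a question about a single polynomial.

\begin{question}\label{q:kappa}
In characteristic zero, does every nonzero $h$ of individual degree at most $d$ satisfy $\kappa(h)\le(d\log(4\,\spar(h)))^{O(1)}$?
\end{question}

A positive answer would extend Corollary~\ref{cor:positive} to all factorizations in characteristic zero, by Theorem~\ref{thm:main} and the rough bound \eqref{eq:rough} below.

\subsection{Our Method}

One step of our proof resembles the restriction process that Chattopadhyay, Dahiya and Lovett \cite{CDL25} introduced to compare exact and approximate sparsity of Boolean functions. Their process tracks a measure of hardness and has two kinds of steps. A step is \emph{passive} if some variable can be fixed while keeping a $1-1/n$ fraction of the measure. Otherwise every variable is balanced, and the step is \emph{active}. The threshold $1/n$ ensures that all passive steps together lose only a constant factor. It is also the source of the $\log n$ in their bounds.

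We borrow these terms for a similar division for the support $E$ of a factor, with entropy as the measure. Our threshold is not $1/n$ but a value $\eta$ that is independent of $n$. For constant $d$ and $\kappa$, we can take $1/\eta=\mathrm{polylog}(s)$. There are then only $\mathrm{polylog}(s)$ active variables. Applied to those variables alone, the convexity argument of \cite{BSV20} costs $\log\log s$ instead of $\log n$.

The passive variables can no longer be ignored. For instance, let $E$ consist of all $0/1$ vectors of weight $t$, where $t$ is much smaller than $n$. Every variable is passive, although $E$ has about $n^t$ elements. In this example, however, $m$ random elements of $E$ seldom overlap, so their sum has almost $m$ times the entropy of one element. We prove that, up to a constant factor, passive variables always behave in this way. If they carry much entropy, then $mE$ is large.

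Algebra enters only in showing that $mE$ is small. The operators $x_i\,\partial/\partial x_i$ create no new monomials, and a low-degree polynomial in them isolates any chosen monomial of $g$. Applying it to $g=f/h$ shows that this monomial, multiplied by a small power of $h$, is supported on a set built from $\supp(f)$ and $\supp(h)$. If the powers of $h$ have little cancellation, this inclusion can be iterated. It gives $|mE|\le s^{2m}$ for a polylogarithmic $m$.

\subsection{Other Related Work}

Dvir and Oliveira \cite{DO14} proposed studying factor sparsity through Newton polytopes, and \cite{BSV20} obtained the first nontrivial general bound in this way. Bisht and Saxena \cite{BS22} proved the conjecture for symmetric polynomials; see also \cite{Sym26}. Bisht and Volkovich \cite{BV25} bounded the sparsity of the quotient by a multilinear factor by $s^{O(d\log s)}$. For constant $d$, Corollary~\ref{cor:positive} reduces this to $s^{O(\log\log s)}$ when that factor has nonnegative coefficients. Huang, Cao, Qiu and Gao \cite{HCQG26} give bounds for exact roots that depend on the total degree. Recent algorithms \cite{CS26,BKRS26} find restricted kinds of factors without improving the general sparsity bound.

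Several ingredients have earlier sources. Conditioning on a few informative coordinates is familiar from correlation rounding \cite{RT12}. P\'alv\"olgyi and Zhelezov \cite{PZ21} relate adaptive coordinate queries to the growth of sumsets. Differentiating an identity and clearing denominators is standard in differential algebra \cite{Ritt50}, and derivatives are a classical tool for sparse powers \cite{Sch87}. Claim~\ref{claim:interpolate} is the usual count of the divisors of a standard monomial, as in \cite{FGS18}. Claim~\ref{claim:kappa}(b) uses the exchange argument of Eisenbrand and Shmonin \cite{ES06}.

Definition~\ref{def:kappa} is modelled on the Dedekind--Mertens formula for the content of a product. Question~\ref{q:kappa} is also related to a theorem of Pouzet \cite{Pou08}. That theorem implies, by a Ramsey argument, that a homogeneous multilinear polynomial with sufficiently many disjoint monomials has a multilinear monomial in its square.

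\section{Preliminaries}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. For $E\subseteq\mathbb{Z}^n$ and $I\subseteq[n]$, the projection of $E$ to the coordinates in $I$ is $E_I$.

\begin{definition}[Spanned Sets]
A set $E\subseteq\{0,\dots,d\}^n$ is \emph{$s$-spanned} if it lies in the convex hull of at most $s$ points of $[0,d]^n$.
\end{definition}

The Newton polytope of a polynomial is the convex hull of its support. By Ostrowski's theorem, the Newton polytope of $gh$ is the Minkowski sum of those of $g$ and $h$. A Minkowski sum of polytopes has at least as many vertices as either summand; see \cite{BSV20} for both facts. Hence, if $f\ne0$ has sparsity $s$ and individual degree at most $d$, the support of every factor of $f$ is $s$-spanned.

We need the counting argument of \cite{BSV20} for projections, and include its short proof.

\begin{theorem}[\cite{BSV20}]\label{thm:projection}
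If $E$ is $s$-spanned and $I\subseteq[n]$ is nonempty, then $|E_I|\le s^{\lceil 2d^2\ln(4|I|)\rceil}$.
\end{theorem}

\begin{proof}
Let $t=\lceil 2d^2\ln(4|I|)\rceil$. Write $a\in E$ as the mean of a distribution on the $s$ spanning points, and average $t$ independent samples. By Hoeffding's inequality, a given coordinate of the average differs from that of $a$ by at least $1/2$ with probability at most $2e^{-t/(2d^2)}\le1/(2|I|)$. So some $t$-tuple of spanning points has an average that rounds to $a$ on all of $I$. There are at most $s^t$ tuples.
\end{proof}

An $s$-spanned set has affine dimension less than $s$, so its projection to some set of fewer than $s$ coordinates is injective. For $s\ge2$, Theorem~\ref{thm:projection} therefore gives
\begin{equation}\label{eq:rough}
|E|\le s^{D},\qquad\text{where } D:=\lceil 3d^2\ln(4s)\rceil .
\end{equation}

\begin{claim}\label{claim:interpolate}
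Let $A\subseteq\{0,\dots,d\}^n$ and $a\in A$. There is a polynomial $P\in\mathbb{Q}[z_1,\dots,z_n]$ of degree at most $d\log|A|$ that equals $1$ at $a$ and vanishes on $A\setminus\{a\}$.
\end{claim}

\begin{proof}
Fix a monomial order. Call a monomial \emph{standard} if it is not the leading monomial of any polynomial vanishing on $A$. The standard monomials form a basis for the functions on $A$, so there are $|A|$ of them. Every divisor of a standard monomial is standard. Hence a standard monomial involves at most $\log|A|$ variables. Its exponents are at most $d$, because $\prod_{j=0}^d(z_i-j)$ vanishes on $A$. Now expand the indicator function of $a$ in this basis.
\end{proof}

\begin{claim}\label{claim:kappa}
Let $h$ be a nonzero $n$-variate polynomial of individual degree at most $d$.
\begin{enumerate}
\item[(a)] If its nonzero coefficients are positive real numbers, or are algebraically independent over $\mathbb{Q}$, then $\kappa(h)=1$.
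\item[(b)] In all cases, $\kappa(h)=O(n\log(2nd))$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $B=\supp(h)$. For $c\in kB$, the coefficient of $x^c$ in $h^k$ is a nonzero polynomial, with positive integer coefficients, in the nonzero coefficients of $h$. This proves (a).

For (b), let $b\in NB$. Among the representations $b=u_1+\dots+u_N$ with $u_j\in B$, keep those maximizing $\sum_j\|u_j\|_2^2$. Of these, choose one with the fewest distinct summands, say $v_1,\dots,v_t$.

The vectors $(1,v_j,\|v_j\|_2^2)$ have distinct subset sums. Otherwise two disjoint nonempty subsets have equal sums. We could then repeatedly trade one copy of each member of the first for one copy of each member of the second, until some $v_j$ disappears. This preserves $b$, $N$ and the sum of squared norms, contradicting our choice. Hence $2^t\le(tnd^2+1)^{n+2}$, so $t\le t_0$ for an integer $t_0=O(n\log(2nd))$ independent of $b$ and $N$.

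Take $N=t_0k$. Some summand $v$ occurs at least $k$ times. By strict convexity, any other representation of $kv$ as a sum of $k$ elements of $B$ would increase the sum of squared norms. So there is none, and $kv\in\supp(h^k)$. Thus $b\in\supp(h^k)+(N-k)B$. The reverse inclusion in Definition~\ref{def:kappa} always holds.
\end{proof}

\paragraph{Entropy.}
All random variables have finite support, and $H$ denotes Shannon entropy in nats. We use the chain rule, the fact that conditioning does not increase entropy, and the inequality $H(U+V)\ge H(U)$ for independent $U,V$. If $Z\in\{0,\dots,d\}$ differs from its most likely value with probability $p$, then
\begin{equation}\label{eq:fano}
p\le H(Z)\le p\ln(ed/p),
\end{equation}
where the right side is $0$ for $p=0$. The first inequality follows from $H(Z)\ge-\ln(1-p)$, and the second from Fano's inequality.

\section{Sparsity vs.\ Sumset Growth}

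In this section we prove Theorem~\ref{thm:main}.

\paragraph{Proof Overview.}
Let $E$ be the support of $g$ or of $h$. We combine three bounds.
\begin{enumerate}
\item For every $m$ there is a small set $I$ of coordinates with $|E|\le|E_I|\cdot|mE|^{6/m}$.
\item The projection satisfies $|E_I|\le s^{O(d^2\log(2|I|))}$.
\item For some $m=\kappa\cdot(d\log 4s)^{O(1)}$, we have $|mE|\le s^{2m}$.
\end{enumerate}
The second bound is Theorem~\ref{thm:projection}. The first holds for every subset of the grid, and we state it separately.

\begin{theorem}\label{thm:structure}
Let $E\subseteq\{0,\dots,d\}^n$ be nonempty and let $m\ge1$ be an integer. There is a set $I\subseteq[n]$ with $|I|\le2e\,d\,m^3\ln|E|$ such that
\[
|E|\le|E_I|\cdot|mE|^{6/m}.
\]
\end{theorem}

\paragraph{Organization of this section.}
Section~\ref{sec:process} proves Theorem~\ref{thm:structure}. Section~\ref{sec:sumsets} bounds the sumsets of the support of a factor. Section~\ref{sec:together} completes the proof, and Section~\ref{sec:optimal} examines the limits of the argument.

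\subsection{The Conditioning Process and Its Properties}\label{sec:process}

\begin{algorithm}[H]
\caption{\textsc{ActiveCoordinates}}\label{alg:active}
\begin{algorithmic}[1]
\State \textbf{Input:} A nonempty set $E\subseteq\{0,\dots,d\}^n$ and an integer $m\ge1$.
\State \textbf{Output:} A set $I\subseteq[n]$.
\State Let $X$ be uniform on $E$. Set $\eta\gets1/(2e\,d\,m^3)$ and $I\gets\emptyset$.
\While{some $i\notin I$ satisfies $H(X_i\mid X_I)>\eta$}
\State $I\gets I\cup\{i\}$
\EndWhile
\State \Return $I$
\end{algorithmic}
\end{algorithm}

We call the coordinates in the output \emph{active}, and the others \emph{passive}.

\begin{claim}\label{claim:active}
Algorithm~\ref{alg:active} returns at most $(\ln|E|)/\eta$ coordinates. Every passive coordinate $i$ satisfies $H(X_i\mid X_I)\le\eta$.
\end{claim}

\begin{proof}
Each iteration raises $H(X_I)$ by more than $\eta$, and $H(X_I)\le\ln|E|$. The second statement is the stopping condition.
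\end{proof}

The next claim says that a passive coordinate keeps a constant fraction of its entropy when $m$ independent copies are added. Small conditional entropy is only an average guarantee, so the proof treats the typical and the rare conditionings separately.

\begin{claim}\label{claim:passive}
Let $(Z,W)$ be a pair of random variables with $Z\in\{0,\dots,d\}$ and $H(Z\mid W)\le\eta=1/(2e\,d\,m^3)$. Let $(Z_1,W_1),\dots,(Z_m,W_m)$ be independent copies of the pair. Then
\[
H(Z_1+\dots+Z_m\mid W_1,\dots,W_m)\ge\frac m6\,H(Z\mid W).
\]
\end{claim}

\begin{proof}
For a value $w$ of $W$, let $\alpha(w)=H(Z\mid W=w)$. Let $p(w)$ be the conditional probability that $Z$ differs from its most likely value given $W=w$. Call $w$ \emph{light} if $p(w)\le1/(e\,d\,m^2)$, and \emph{heavy} otherwise. By \eqref{eq:fano} we have $\E\,p(W)\le\eta$, so Markov's inequality gives
\begin{equation}\label{eq:heavy}
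\Pr[W\text{ is heavy}]\le\frac1{2m}.
\end{equation}
Write $H(Z\mid W)=\alpha_L+\alpha_H$, where the two terms are the contributions of light and heavy values to $\E\,\alpha(W)$.

Condition on $W_j=w_j$ for all $j$. The $Z_j$ remain independent. Let $G=G(w_1,\dots,w_m)$ be the entropy of their sum. By independence, $G$ is at least the entropy of any partial sum.

\paragraph{Light values.}
Let $J$ be the set of $j$ for which $w_j$ is light, and put $q=\sum_{j\in J}p(w_j)\le1/(e\,d\,m)$. We show that
\begin{equation}\label{eq:light}
G\ge\frac14\sum_{j\in J}\alpha(w_j).
\end{equation}
If $q=0$, the right side is zero. Otherwise, let $q'$ be the probability that $\sum_{j\in J}Z_j$ differs from the sum of the most likely values. This event requires at least one $Z_j$ to deviate, and it occurs whenever exactly one does. Hence $q(1-q)\le q'\le q$. Since $q\le1/2$,
\[
G\ge q'\ln(1/q')\ge\tfrac12\,q\ln(1/q).
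\]
On the other hand, \eqref{eq:fano} and the concavity of $p\mapsto p\ln(ed/p)$ give
\[
\sum_{j\in J}\alpha(w_j)\le q\ln\frac{e\,d\,|J|}{q}\le2q\ln(1/q),
\]
where the last step uses $e\,d\,m\le1/q$. This proves \eqref{eq:light}. Averaging over $w_1,\dots,w_m$, we get $\E\,G\ge m\alpha_L/4$.

\paragraph{Heavy values.}
We have $G\ge\alpha(w_j)$ for every $j$. Therefore
\[
G\ge\sum_{j=1}^m\alpha(w_j)\cdot\mathbf{1}[\,w_j\text{ is heavy and all the others are light}\,],
\]
as at most one term on the right is nonzero. By independence and \eqref{eq:heavy},
\[
\E\,G\ge m\alpha_H\Big(1-\frac1{2m}\Big)^{m-1}\ge\frac{m\alpha_H}2 .
\]

Together, the two bounds give $m(\alpha_L+\alpha_H)\le6\,\E\,G$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $I$ be the output of Algorithm~\ref{alg:active}. Its size is bounded by Claim~\ref{claim:active}. List the passive coordinates as $i_1,\dots,i_t$, and put $I_k=I\cup\{i_1,\dots,i_{k-1}\}$. Since $I\subseteq I_k$, we have $H(X_{i_k}\mid X_{I_k})\le\eta$.

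Let $X^{(1)},\dots,X^{(m)}$ be independent copies of $X$, and let $Y$ be their sum. The coordinates $Y_{i_1},\dots,Y_{i_{k-1}}$ are determined by $X^{(1)}_{I_k},\dots,X^{(m)}_{I_k}$. Hence
\begin{align*}
\ln|mE|\ge H(Y)
&\ge\sum_{k=1}^tH\big(Y_{i_k}\mid Y_{i_1},\dots,Y_{i_{k-1}}\big)\\
&\ge\sum_{k=1}^tH\big(Y_{i_k}\mid X^{(1)}_{I_k},\dots,X^{(m)}_{I_k}\big)\\
&\ge\frac m6\sum_{k=1}^tH\big(X_{i_k}\mid X_{I_k}\big)
&&\text{(by Claim~\ref{claim:passive})}\\
&=\frac m6\,H(X\mid X_I).
\end{align*}
It follows that $\ln|E|=H(X_I)+H(X\mid X_I)\le\ln|E_I|+\frac6m\ln|mE|$.
\end{proof}

For spanned sets, the theorem takes the following form.

\begin{corollary}\label{cor:small}
Let $s\ge2$ and $m\ge1$. If $E\subseteq\{0,\dots,d\}^n$ is $s$-spanned and $|mE|\le s^{2m}$, then
\[
|E|\le s^{O\left(d^2\log(md\log 4s)\right)} .
\]
\end{corollary}

\begin{proof}
We may assume that $E$ is nonempty. By \eqref{eq:rough}, the set $I$ in Theorem~\ref{thm:structure} has size at most $2e\,d\,m^3D\ln s=(md\log 4s)^{O(1)}$. Also, $|E|\le|E_I|\cdot s^{12}$. If $I$ is empty, then $|E_I|=1$. Otherwise apply Theorem~\ref{thm:projection}.
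\end{proof}

\subsection{Factors Have Small Sumsets}\label{sec:sumsets}

Let $f=gh\ne0$ have individual degree at most $d$, and put
\[
A=\supp(g),\qquad B=\supp(h),\qquad S=\supp(f).
\]
Let $\theta_i=x_i\,\partial/\partial x_i$. These operators are commuting derivations, and $\theta_ix^a=a_ix^a$. Thus $\supp(\theta_iq)\subseteq\supp(q)$ for every polynomial $q$. Moreover, $P(\theta)x^a=P(a)x^a$ for every polynomial $P$.

\begin{claim}\label{claim:derivative}
If $P\in\F[z_1,\dots,z_n]$ has degree at most $j$, then $\supp\big(h^{j+1}\cdot P(\theta)g\big)\subseteq S+jB$.
\end{claim}

\begin{proof}
We use induction on $j$. For $j=0$, the polynomial in question is a scalar multiple of $f$.

Suppose that $q=h^{j+1}G$ is supported on $S+jB$. Then both
\[
h^{j+2}G=hq\qquad\text{and}\qquad h^{j+2}\,\theta_iG=h\,\theta_iq-(j+1)(\theta_ih)\,q
\]
are supported on $S+(j+1)B$. Every polynomial of degree at most $j+1$ is a linear combination of polynomials $P$ and $z_iP$ with $\deg P\le j$. Taking $G=P(\theta)g$ completes the step.
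\end{proof}

\begin{claim}\label{claim:absorb}
Let $\ell\ge d\log|A|$ be an integer and let $N=\kappa(h)(\ell+1)$. For every $m\ge1$,
\[
mA+(N-1+m)B\subseteq mS+(N-1)B .
\]
\end{claim}

\begin{proof}
For $a\in A$, take the polynomial $P$ from Claim~\ref{claim:interpolate}. Then $P(\theta)g$ is a nonzero scalar multiple of $x^a$. Claim~\ref{claim:derivative} gives $a+\supp(h^{\ell+1})\subseteq S+\ell B$. By Definition~\ref{def:kappa} with $k=\ell+1$,
\begin{equation}\label{eq:absorb}
A+NB=A+\supp(h^{\ell+1})+(N-\ell-1)B\subseteq S+(N-1)B .
\end{equation}
This is the case $m=1$. For $m\ge2$, applying \eqref{eq:absorb} once gives
\[
mA+(N-1+m)B\subseteq S+(m-1)A+(N-2+m)B,
\]
and the claim follows by induction.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s=1$, then $g$ and $h$ are monomials. Assume that $s\ge2$ and, by symmetry, that $\kappa=\kappa(h)$. The sets $A$ and $B$ are $s$-spanned, so $|A|,|B|\le s^D$ by \eqref{eq:rough}. Set
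\[
\ell=\lceil dD\log s\rceil,\qquad N=\kappa(\ell+1),\qquad m=DN .
\]
Then $m=\kappa\cdot(d\log 4s)^{O(1)}$.

The set $mA+(N-1+m)B$ contains a translate of $mA$ and a translate of $mB$. Claim~\ref{claim:absorb} therefore yields
\[
\max\{|mA|,|mB|\}\le|S|^m\,|B|^{N-1}\le s^{m+DN}=s^{2m}.
\]
Now apply Corollary~\ref{cor:small} to $A$ and to $B$.
\end{proof}

Corollary~\ref{cor:positive} follows from Theorem~\ref{thm:main} and Claim~\ref{claim:kappa}(a).

\subsection{Limits of the Argument}\label{sec:optimal}

\paragraph{The factor $\log\log s$.}
For constant $d$ and polylogarithmic $m$, Corollary~\ref{cor:small} cannot be improved in general. We show this by taking a product of copies of the Hadamard example discussed in \cite{BSV20}.

Let $\sigma\ge2$, and index $2^\sigma$ coordinates by $\mathbb{F}_2^\sigma$. The indicator $\mathbf{1}_V$ of a subspace $V$ is the average of the characters $z\mapsto(-1)^{\langle u,z\rangle}$ over $u\in V^\perp$. Let $E_0\subseteq\{0,1,2\}^{2^\sigma}$ consist of the vectors $\mathbf{1}+\mathbf{1}_V$. Then $E_0$ is $2^\sigma$-spanned, and it has at least $2^{\lfloor\sigma^2/4\rfloor}$ elements.

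Let $E$ be the Cartesian product of $2^\sigma$ copies of $E_0$. It is $s$-spanned for $s=2^{\sigma2^\sigma}$, and
\[
|E|\ge s^{\lfloor\sigma^2/4\rfloor/\sigma}=s^{\Omega(\log\log s)}.
\]
It has only $4^\sigma\le\log^2s$ coordinates. For every $m\ge4^\sigma$ we have $\log(2m+1)\le2\sqrt m$, and so $|mE|\le(2m+1)^{4^\sigma}\le s^m$.

We do not claim that $E$ is the support of a factor of a sparse polynomial. The example shows only that removing $\log\log s$ requires more than the two properties assumed in Corollary~\ref{cor:small}.

\paragraph{The characteristic.}
The analogue of Question~\ref{q:kappa} in characteristic $p$ has a negative answer. Take $h=x_1+\dots+x_n$, so that $h^p=x_1^p+\dots+x_n^p$, and let $B=\supp(h)$. For $N\le n(p-1)$, the set $NB$ contains a vector whose entries are all less than $p$. Such a vector has no summand from $\supp(h^p)$. Hence $\kappa(h)>n(p-1)/p\ge n/2$, although $\spar(h)=n$. A positive answer to Question~\ref{q:kappa} would have to use the characteristic.

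\section{Exact Powers vs.\ Their Roots}

We now prove Theorem~\ref{thm:roots}. Corollary~\ref{cor:small} is used as before. The difference is that the derivatives of a root have powers of $f$ as denominators, so only the cancellation index of $f$ matters. Let $f=g^r\ne0$, and put $A=\supp(g)$ and $S=\supp(f)$.

\begin{claim}\label{claim:rootderivative}
If $P\in\F[z_1,\dots,z_n]$ has degree at most $j$, then $f^j\cdot P(\theta)g=gQ$ for some polynomial $Q$ supported on $jS$.
\end{claim}

\begin{proof}
For $j=0$, take $Q$ to be constant. Suppose that $f^jG=gQ$ with $\supp(Q)\subseteq jS$. Then $f^{j+1}G=g\cdot fQ$. Differentiating $f=g^r$ gives $f\,\theta_ig=\frac1r\,g\,\theta_if$. Applying $\theta_i$ to $f^jG=gQ$ and multiplying by $f$, we obtain
\[
f^{j+1}\,\theta_iG=g\Big(f\,\theta_iQ+\big(\tfrac1r-j\big)(\theta_if)\,Q\Big).
\]
In both identities, the polynomial multiplying $g$ is supported on $(j+1)S$. The induction is completed by linearity, as in Claim~\ref{claim:derivative}.
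\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We may assume that $s\ge2$. Then $g$ is not constant, so $r\le d$. The set $A$ is $s$-spanned. Put
\[
\ell=\lceil dD\log s\rceil,\qquad N=\kappa(f)\,r\ell .
\]
By \eqref{eq:rough} and Claims~\ref{claim:interpolate} and~\ref{claim:rootderivative}, every $a\in A$ satisfies $x^af^\ell=gQ_a$ for some $Q_a$ supported on $\ell S$. Multiplying $r$ of these identities gives
\[
x^{a_1+\dots+a_r}\,f^{r\ell}=f\,Q_{a_1}\cdots Q_{a_r}\qquad\text{for all }a_1,\dots,a_r\in A .
\]
Hence $rA+\supp(f^{r\ell})\subseteq(r\ell+1)S$. Definition~\ref{def:kappa} with $k=r\ell$ turns this into $rA+NS\subseteq(N+1)S$. By induction,
\[
(jr)A+NS\subseteq(N+j)S\qquad\text{for all }j\ge1 .
\]
Take $j=N$ and $m=Nr$. Then $|mA|\le s^{2N}\le s^{2m}$, and $m=\kappa(f)\cdot(d\log 4s)^{O(1)}$. Corollary~\ref{cor:small} gives the stated bound. If $f$ has nonnegative real coefficients, then $\kappa(f)=1$ by Claim~\ref{claim:kappa}(a).
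\end{proof}

\end{document}
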